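\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Th}{Th}
\numberwithin{equation}{section}
\title{Finiteness of Elation Quadrangles and Related Polygons\\
via Positivity and Geodesic Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Tits asked whether a thick generalized polygon can have finitely many
points on each line and infinitely many lines through each point. For
quadrangles, a negative answer is known when lines have at most five
points. We give a negative answer for several classes of polygons, with
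no restriction on the size of a line. The counts used for finite polygons
are replaced by finitely additive averages. Counting along geodesics
determines their second moments, and these force an explicit square to
have negative average. Every thick elation generalized quadrangle with
finite lines is therefore finite. So is every thick quadrangle with finite
lines whose pencils have an amenable group of projectivities. In every
even gonality, finiteness follows from an amenable elation group or from
a measure invariant under definable bijections. We also show that the
first-order theory of a semi-finite polygon is neither small nor
superstable. All proofs are by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}
A generalized $n$-gon is a point-line geometry whose incidence graph has
diameter $n$ and girth $2n$. It is \emph{thick} if every element is
incident with at least three others. A thick polygon has an order $(s,t)$:
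each line has $s+1$ points and each point lies on $t+1$ lines. It is
\emph{semi-finite} if exactly one of $s,t$ is finite. Since $s=t$ for odd
$n$, this can happen only when $n=2d$. Tits' question whether semi-finite
polygons exist is Problem~5 in \cite[Appendix~E]{VM}. Throughout, $d\ge2$.

For quadrangles, finiteness was proved for $s=2$ by Cameron~\cite{Cam81},
for $s=3$ by Brouwer~\cite{Brouwer} and Kantor, and for $s=4$ by
Cherlin~\cite{Cherlin}. Bishnoi and De Bruyn~\cite{BD1,BD2} excluded
semi-finite hexagons with $s\le4$ that contain a known hexagon of order
$(s,s)$ as a full subgeometry. K.~Thas studied the question in connection
with translation quadrangles~\cite{Thas1} and with indiscernible
sets~\cite{Thas2}.

In a finite thick quadrangle, Higman's inequality gives $t\le s^2$
\cite{Higman}. Its proof by a variance, due to Cameron~\cite{Cam75}
(see also \cite[Chapter~1]{PT}), sums over all points and does not apply
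when $t$ is infinite. We keep the variance and look for an average that
can replace the sum. Only a short list of second moments is needed, and
it can be obtained either from symmetry or from the first-order theory
of the polygon.

The main application is to elation quadrangles. Up to duality, these
include the classical finite quadrangles, the translation quadrangles and
the flock quadrangles. Call a group of automorphisms \emph{$o$-transitive}
if it fixes a point $o$, fixes every line through $o$, and is transitive
on the points opposite $o$. An \emph{elation quadrangle} has an
$o$-transitive group acting regularly on those points. It is a
\emph{translation quadrangle} if this group is abelian
\cite[Chapter~8]{PT}.

\begin{table}[htbp]
\centering\small
\caption{Six sufficient conditions for finiteness. Here $\Th(\Gamma)$ is
the first-order theory of the incidence structure. The terms in (d)--(f)
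are recalled in Section~\ref{sec:structural}.}
\label{tab:conditions}
\begin{tabular}{@{}clp{.58\textwidth}l@{}}
\toprule
&Gonality&Condition&Proof\\
\midrule
(a)&$4$&There is an $o$-transitive group.&Section~\ref{sec:egq}\\
(b)&any $2d$&There is an amenable $o$-transitive group.&Section~\ref{sec:amenable}\\
(c)&$4$&The group of projectivities of a pencil preserves a mean on that
pencil.&Section~\ref{sec:proj}\\
(d)&any $2d$&The points carry a definably invariant mean.&Section~\ref{sec:defmean}\\
(e)&any $2d$&$\Th(\Gamma)$ is small.&Section~\ref{sec:defmean}\\
(f)&any $2d$&$\Th(\Gamma)$ is superstable.&Section~\ref{sec:superstable}\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a thick generalized $2d$-gon with finitely many points on
each line. If $\Gamma$ satisfies one of the conditions in
Table~\ref{tab:conditions}, then $\Gamma$ is finite. In particular, no
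thick elation generalized quadrangle has order $(s,t)$ with $s$ finite and
$t$ infinite.
\end{theorem}

For translation quadrangles we also exclude $s$ infinite and $t$ finite
(Proposition~\ref{prop:tgq}). We do not settle that dual case for arbitrary
elation groups. Nor do we settle Tits' question for polygons satisfying
none of (a)--(f).

Section~\ref{sec:method} states the counting equations and shows that they
are contradictory. Section~\ref{sec:direct} treats the conditions on
groups. Section~\ref{sec:structural} adds a definable cell decomposition
and treats the conditions on the theory.

\section{Positivity and counting information}\label{sec:method}
We reduce finiteness to the construction of one average on the points
opposite a reference point. Except in Proposition~\ref{prop:tgq}, $\Gamma$
is a hypothetical thick generalized $2d$-gon with point set $P$, with
$s\ge2$ finite and with $t$ infinite. If both $s$ and $t$ are finite, then
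so is $\Gamma$. It therefore suffices to derive a contradiction from each
condition in Table~\ref{tab:conditions}.

\subsection{Points, geodesics, and a reference point}
Let $\delta$ be distance in the collinearity graph. Points at distance $d$
are \emph{opposite}. The \emph{pencil} of a point is the set of lines
through it. A path $u_0,\ldots,u_j$ in the collinearity graph is
\emph{reduced} if consecutive edges lie on different lines. The diameter
and girth of the incidence graph give the following standard facts.
\begin{enumerate}
\item[(G1)] Every line has a unique point nearest to a given point $x$.
Its distance from $x$ is at most $d-1$, and the other points of the line
are one step further away.
\item[(G2)] A reduced path of length $j\le d$ is a geodesic. For $j<d$ it
is the only geodesic between its ends.
\item[(G3)] If $\delta(u,x)<d$, then $u$ is the point nearest to $x$ on
every line through $u$, with at most one exception. If $\delta(u,x)=d$,
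then every line through $u$ has exactly one point at distance $d-1$
from $x$.
\end{enumerate}
Put
\[
 N(x)=\{w\in P:\delta(x,w)=d-1\}.
\]
Fix a point $o$. Let $Y$ be the set of points at distance one from $o$,
and let $\Omega$ be the set of points opposite $o$. For a line $L$ through
$o$ and $w\in\Omega$, let $\pi_L(w)\in L\setminus\{o\}$ be the point of
$L$ nearest to $w$. The fibres of $\pi_L$ are the $s$ sets
$N(y)\cap\Omega$ with $y\in L\setminus\{o\}$.

\begin{lemma}\label{lem:pairs}
For distinct lines $L,L'$ through $o$, the map
\[
 (\pi_L,\pi_{L'}):\Omega\longrightarrow
 (L\setminus\{o\})\times(L'\setminus\{o\})
\]
is surjective.
\end{lemma}
\begin{proof}
Given $(y,y')$, extend $o,y$ to a reduced path $o,u_1=y,\ldots,u_d$.
The path $y',o,u_1,\ldots,u_{d-1}$ is reduced, so $u_{d-1}$ is opposite
$y'$. Hence the line $u_{d-1}u_d$ contains a point $w\ne u_{d-1}$ of
$N(y')$. By (G2), $w\in\Omega\cap N(y)$.
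\end{proof}

\subsection{Means and the counting equations}
A \emph{mean} is a finitely additive probability measure on an algebra of
sets. We integrate only measurable functions with finitely many values.
This integral is linear, and it is nonnegative on squares. A group is
\emph{amenable} if it has a mean on all its subsets that is invariant under
right translation. Solvable groups and locally finite groups are amenable.

Define
\begin{equation}\label{eq:q}
 q_0=1,\qquad q_{i+1}=\frac{1-q_i}{s},
 \qquad\text{so that}\qquad
 q_i=\frac{1+s(-1/s)^i}{s+1}.
\end{equation}
Thus $q_1=0$, $q_2=1/s$, and $q_i\le1/s$ for $i\ge1$. The function
$(-1/s)^{\delta(x,y)}$ is the familiar kernel with zero sum on every line
of a near polygon; see~\cite{BW}.

For a mean $\nu$ on $\Omega$, write $\nu(X)$ for $\nu(X\cap\Omega)$.
Fix $z\in\Omega$. The \emph{counting equations} are
\begin{equation}\label{eq:counting}
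 \nu\bigl(N(x)\cap N(y)\bigr)=\frac{q_{\delta(x,y)}}{s}
 \qquad\bigl(y\in Y,\ x\in Y\cup\{z\}\bigr).
\end{equation}
For $x\in Y$, they say exactly that the maps $\pi_L$ are uniformly
distributed and pairwise independent.

\subsection{The contradiction certificate}
The remaining equations, those with $x=z$, correlate the single set $N(z)$
with every map $\pi_L$. Positivity allows this for only finitely many $L$.

\begin{theorem}[Nonexistence certificate]\label{thm:certificate}
No mean on $\Omega$ satisfies \eqref{eq:counting}.
\end{theorem}
\begin{proof}
Choose $k=s^{2d}$ lines $L_1,\ldots,L_k$ through $o$. Put
\[
 y_i=\pi_{L_i}(z),\qquad f_i=\one_{N(y_i)}-\frac1s,\qquad
 f=\one_{N(z)}-\frac12,\qquad c=q_{d-1}-q_d=(-1/s)^{d-1}.
\]
The point $y_i$ is at distance $d-1$ from $z$, and the other $s-1$ points
of $L_i\setminus\{o\}$ are opposite $z$. Summing \eqref{eq:counting} over
these $s$ points gives
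\[
 \nu(N(z))=\frac{q_{d-1}+(s-1)q_d}{s}.
\]
Consequently, for $i\ne j$,
\[
 \int f^2\,d\nu=\frac14,\qquad
 \int f_i^2\,d\nu=\frac{s-1}{s^2},\qquad
 \int f_if_j\,d\nu=0,
\]
and
\[
 \int ff_i\,d\nu=\frac{q_{d-1}-\nu(N(z))}{s}=\frac{c(s-1)}{s^2}.
\]
Expanding the square now gives
\begin{equation}\label{eq:certificate}
 \boxed{\displaystyle
 0\le\int\Bigl(f-c\sum_{i=1}^kf_i\Bigr)^2d\nu
 =\frac14-\frac{kc^2(s-1)}{s^2}=\frac54-s<0.}
\end{equation}
This is the required contradiction.
\end{proof}

\section{Contradictions from group actions}\label{sec:direct}
We prove cases (a), (b) and (c). In case (a) the group need not be
amenable, so we apply positivity in its finite quotients. In the other two
cases we construct a mean satisfying \eqref{eq:counting}.

\subsection{Elation quadrangles}\label{sec:egq}
\begin{proposition}\label{prop:egq}
If $d=2$, then $\Gamma$ has no $o$-transitive group.
\end{proposition}
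\begin{proof}
Suppose that $G$ is such a group. Put $k=2s^2$ and $K=4s^5$, and choose
distinct lines $L_1,\ldots,L_K$ through $o$. The \emph{profile} of
$w\in\Omega$ is $(\pi_{L_1}(w),\ldots,\pi_{L_K}(w))$. Let $X$ be the
finite set of profiles that occur, with uniform probability $\Pr$.
Let $\overline G$ be the finite permutation group induced by $G$ on the
points of these $K$ lines. It is transitive on $X$.

By Lemma~\ref{lem:pairs}, the projection of $X$ to any two coordinates is
surjective. It is also equivariant, so its fibres have equal size. The
coordinates are therefore uniform and pairwise independent. Write
$(y_1,\ldots,y_K)$ for the profile of $z$. The constant function and the
$K$ functions $\one[\xi_i=y_i]-1/s$ are nonzero and mutually orthogonal
on $X$. Hence
\begin{equation}\label{eq:X}
 |X|>K.
\end{equation}
Let $A(\xi)$ be the number of $i\le k$ with $\xi_i=y_i$. It has mean $k/s$
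and variance $k(s-1)/s^2$. The event $A=0$ contributes $(k/s)^2\Pr(A=0)$ to
this variance, so
\begin{equation}\label{eq:upper}
 \Pr(A=0)\le\frac{s-1}{k}=\frac{s-1}{2s^2}.
\end{equation}

We obtain a lower bound by counting neighbours of $z$. Suppose that
$w\in\Omega$ is collinear with $z$ and $\pi_{L_i}(w)=y_i$. Then $w$ lies on
the line $zy_i$, since $\Gamma$ has no triangles. Let $E\subseteq X$
consist of the profiles of the points of $\Omega$ on $zy_1,\ldots,zy_k$.
Then $|E|\le ks$, and the profile of every neighbour of $z$ in $\Omega$
belongs to $\{A=0\}\cup E$.

Choose a line $M\ne L_1$ through $y_1$. Its other points
$w_1,\ldots,w_s$ lie in $\Omega$. If $g\in G$ and $gy_1\ne y_1$, then
$gy_1$ is opposite $z$. By (G3), one of $gw_1,\ldots,gw_s$ is then collinear
with $z$. The point $gy_1$ and the profiles of the $gw_a$ depend only on
the image of $g$ in $\overline G$. When this image is uniform, each profile
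is uniform on $X$, and $gy_1\ne y_1$ with probability $(s-1)/s$. Thus
\[
 \frac{s-1}{s}\le s\left(\Pr(A=0)+\frac{ks}{|X|}\right).
\]
Together with \eqref{eq:X} and \eqref{eq:upper}, this gives
\[
 0\le\frac{ks}{|X|}-\frac{s-1}{2s^2}
 <\frac{1}{2s^2}-\frac{s-1}{2s^2}\le0,
\]
a contradiction.
\end{proof}

For abelian groups the dual case is also impossible.

\begin{proposition}\label{prop:tgq}
No thick translation generalized quadrangle is semi-finite.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:egq}, we may assume that $t\ge2$ is finite and $s$
is infinite. Let $G$ be the translation group, written additively. Choose
three lines $L_0,L_1,L_2$ through $o$. Let $M_i$ be the line through $z$
meeting $L_i$, and let $A_i$ be its stabilizer.

An element carrying $z$ to another point of $M_i\cap\Omega$ stabilizes
$M_i$, because it fixes $L_i$. Since $G$ is abelian, the orbits of $A_i$ on
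$\Omega$ are exactly the nonempty sets $M\cap\Omega$ with $M$ meeting
$L_i$. In particular, the $A_i$ are infinite and meet pairwise trivially.

Every $A_1$-orbit contains a point collinear with $\pi_{L_0}(z)$. The
points of $\Omega$ collinear with $\pi_{L_0}(z)$ form $t$ orbits of $A_0$.
Hence $A_0+A_1$ has index at most $t$, and so does $A_0+A_2$.

If $a_1=a_0+a_2$ with $a_i\in A_i$ and $a_1\ne0$, then $a_0,a_2\ne0$.
The point $z$ and its images under $a_1$ and $a_2$ would form a triangle.
Therefore
\[
 (A_0+A_1)\cap(A_0+A_2)=A_0.
\]
So $A_0$ has finite index, although it meets the infinite group $A_1$
trivially. This is impossible.
\end{proof}

\subsection{Amenable groups in every even gonality}\label{sec:amenable}
\begin{proposition}\label{prop:amenable}
The polygon $\Gamma$ has no amenable $o$-transitive group.
\end{proposition}
\begin{proof}
Suppose that $G$ is such a group, with right-invariant mean $m$. For
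$X\subseteq\Omega$ put
\[
 \nu(X)=m\{g\in G:gw\in X\},\qquad w\in\Omega.
\]
By transitivity and right invariance, this does not depend on $w$.

Given $L\ne L'$ through $o$, Lemma~\ref{lem:pairs} provides $s^2$ points
on which $(\pi_L,\pi_{L'})$ takes each value once. Their images under any
$g\in G$ have the same property. Averaging over $g$ shows that each value
has measure $1/s^2$. This proves \eqref{eq:counting} for $x\in Y$.

Now fix $y\in Y$ and put $L=oy$. For a reduced path $o=u_0,\ldots,u_j$
with $u_1\in L$ and $1\le j\le d$, define
\begin{align*}
 a_j&=m\{g:gu_1=y,\ \delta(gu_j,z)=d-1\},\\
 b_j&=m\{g:gu_1=y,\ \delta(gu_j,z)\le d-2\}.
\end{align*}
These numbers do not depend on the path. Indeed, it extends to a reduced
path of length $d$ ending in $\Omega$. By (G1) and (G2), such a path is
determined by $L$ and its end, so $G$ is transitive on these paths.

We have $b_1=0$. Also $sa_1$ is $1$ if $\delta(y,z)=d-1$ and $0$ if
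$\delta(y,z)=d$. In both cases
\[
 sa_1=q_{\delta(y,z)-d+1}.
\]
Suppose that $j<d$ and $b_j=0$. Choose $R$ lines through $u_j$ other than
$u_{j-1}u_j$. Their $Rs$ points $v\ne u_j$ give $Rs$ extensions of the
path.

If $gu_j$ is opposite $z$, exactly $R$ of the points $gv$ are at distance
$d-1$ from $z$, and none is closer. If $\delta(gu_j,z)=d-1$, then by (G3)
at most $s$ of them fail to be opposite $z$. Averaging over the elements
$g$ with $gu_1=y$ gives
\[
 R\Bigl(\frac1s-a_j\Bigr)\le Rs\,a_{j+1}\le R\Bigl(\frac1s-a_j\Bigr)+s,
 \qquad Rs\,b_{j+1}\le s.
\]
Since $t$ is infinite, $R$ may be arbitrarily large. Thus $b_{j+1}=0$ and
$sa_{j+1}=(1-sa_j)/s$. By \eqref{eq:q},
\[
 \nu(N(z)\cap N(y))=a_d=q_{\delta(y,z)}/s.
\]
So \eqref{eq:counting} holds, contrary to Theorem~\ref{thm:certificate}.
\end{proof}

\subsection{Groups of projectivities}\label{sec:proj}
Let $d=2$. For opposite points $y,y'$, the \emph{perspectivity} from $y$ to
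$y'$ sends each line through $y$ to the line through $y'$ that it meets.
The composites of perspectivities that begin and end at $y$ form the group
of projectivities of the pencil of $y$. In a thick polygon this group is
$2$-transitive \cite[Section~1.5]{VM}. If it is amenable, it preserves a
mean on the subsets of the pencil.

\begin{proposition}\label{prop:proj}
If $d=2$, no pencil of $\Gamma$ carries a mean on all its subsets that is
invariant under projectivities.
\end{proposition}
\begin{proof}
Suppose that the pencil of $y_0$ carries such a mean, and choose $o$
collinear with $y_0$. By transitivity, each single line has measure zero.
Opposition makes $Y$ a complete multipartite graph, which is connected.
Transporting the mean along perspectivities gives a mean $m_y$ on the
pencil of each $y\in Y$. By invariance, $m_y$ is independent of the route.

For $X\subseteq\Omega$ and a line $L$ through $o$, put
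\[
 \nu_y(X)=\frac1s\int|X\cap M|\,dm_y(M),\qquad
 \nu_L=\frac1s\sum_{y\in L\setminus\{o\}}\nu_y.
\]
Every line through $y$ other than $oy$ has $s$ points in $\Omega$. Hence
$\nu_y$ is a mean concentrated on $N(y)\cap\Omega$.

Let $y,y'\in Y$ be opposite, and let $X\subseteq N(y)\cap N(y')\cap\Omega$.
A line through $y$ or $y'$ has at most one point in $X$. The perspectivity
sends $yw$ to $y'w$ for each $w\in X$, so $\nu_y(X)=\nu_{y'}(X)$.
Summing over the fibres of $(\pi_L,\pi_{L'})$ gives $\nu_L=\nu_{L'}$.
Call this common mean $\nu$. Then
\[
 \nu(N(x)\cap N(y))=\frac{\nu_y(N(x))}{s}\qquad(y\in Y,\ x\in P).
\]
If $x=y$, then $\nu_y(N(x))=1$. If $\delta(x,y)=1$, only the line $xy$
contributes, so the value is $0$. If $\delta(x,y)=2$, every line through
$y$ other than $oy$ contributes one point, so the value is $1/s$. These
values are $q_0,q_1,q_2$, and Theorem~\ref{thm:certificate} gives a
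contradiction.
\end{proof}

\section{Adding definability for three further exclusions}
\label{sec:structural}
Regard $\Gamma$ as a first-order structure with points, lines and
incidence. ``Definable'' allows parameters. A \emph{definably invariant
mean} is a mean on the definable subsets of $P$ that takes equal values on
any two sets in definable bijection. A theory is \emph{small} if it has
countably many complete $n$-types over the empty set for every $n$. It is
\emph{superstable} if it is $\kappa$-stable for all sufficiently large
$\kappa$. Structures of finite Morley rank in a countable language have
both properties.

\subsection{Definable cells}
We use a form of the coordinatization of polygons \cite[Chapter~3]{VM}.
Its use in model theory goes back to Kramer, Tent and
Van Maldeghem~\cite{KTV}.

Fix an ordinary $2d$-gon $\Sigma$ in $\Gamma$. Every element $v$ of
$\Gamma$ is at incidence distance $2d$ from some element of $\Sigma$.
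Otherwise, an element of $\Sigma$ farthest from $v$ would have two
neighbours closer to $v$, contrary to the girth. Between elements at
incidence distance $2d$, the nearest-element map is a uniformly definable
bijection of their sets of neighbours.

Any two collinear points have a common opposite point. To find one, take
a third point on their line and follow a reduced path of length $d-1$
starting on another line. The pencils of the points of $\Sigma$ are
therefore in definable bijection with one another.

Let $T$ be one fixed pencil with one line removed. By comparison with
$\Sigma$, we obtain two uniformly definable families:
\begin{itemize}
\item a linear order on the $s+1$ points of each line;
\item for each point $u$ and line $M$ through $u$, a bijection
$\alpha_{u,M}$ from the other lines through $u$ onto $T$.
\end{itemize}
For the second family, compose a bijection of pencils with the
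transposition that moves the image of $M$ to the removed line.

Call a definable set \emph{negligible} if it is a finite union of definable
sets that inject definably into $T^{d-2}$. Here $T^0$ is a singleton.
Write $[s]=\{1,\ldots,s\}$, represented by $s$ named points.

\begin{lemma}\label{lem:cells}
Let $x,x'\in P$. The set of points at distance at most $d-2$ from $x$ is
negligible. Moreover, there are a definable injection
\[
 e:T^{d-1}\times[s]^{d-1}\longrightarrow N(x)
\]
and a set $W\subseteq[s]^{d-1}$ of size $q_{\delta(x,x')}s^{d-1}$ with the
following properties. The complement of the image of $e$ in $N(x)$ is
negligible, and $e(T^{d-1}\times W)$ differs from $N(x)\cap N(x')$ by a
negligible set.
\end{lemma}
\begin{proof}
Fix a line $M_0$ through $u_0=x$. Given $(\tau_i,a_i)\in T\times[s]$ for
$1\le i\le j$, define successively
\[
 M_i=\alpha_{u_{i-1},M_{i-1}}^{-1}(\tau_i),\qquad
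 u_i=\text{the $a_i$th point of }M_i\setminus\{u_{i-1}\}.
\]
We use the definable order on $M_i$, with one change: the point nearest to
$x'$ is moved to the front.

For $j\le d-1$, (G2) shows that this gives a definable injection of
$T^j\times[s]^j$ into the sphere of radius $j$ about $x$. For $j\ge1$, it
misses only the points whose geodesic begins along $M_0$. The same
construction identifies those points with $T^{j-1}\times[s]^j$. This proves
the first assertion. Taking $j=d-1$ defines $e$ and shows that the
complement of its image is negligible.

Discard the sequences for which, at some step, $\delta(u_{i-1},x')<d$ and
$M_i$ is the exceptional line of (G3). At that step $\tau_i$ is a definable
function of the earlier coordinates, so the discarded set is negligible.
On the remaining sequences,
\[
 \delta(u_i,x')=
 \begin{cases}
 \delta(u_{i-1},x')+1,&\delta(u_{i-1},x')<d,\\
 d-1,&\delta(u_{i-1},x')=d,\ a_i=1,\\
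 d,&\delta(u_{i-1},x')=d,\ a_i\ne1.
 \end{cases}
\]
Let $W$ be the set of words $(a_1,\ldots,a_{d-1})$ for which this rule,
started at $\ell=\delta(x,x')$, ends at $d-1$.

If $\ell=0$, every word belongs to $W$. Otherwise the rule reaches $d$ with
$\ell-1$ steps remaining. For a uniformly random word, let $p_r$ be the
probability of being at $d-1$ after $r$ further steps. Then $p_0=0$ and
$p_{r+1}=(1-p_r)/s$, so $p_r=q_{r+1}$. Hence $|W|=q_\ell s^{d-1}$.
\end{proof}

By (G1), a point at distance $d-1$ from a line $L$ belongs to exactly one
$N(x)$ with $x\in L$. The other points form a negligible set by
Lemma~\ref{lem:cells}. Thus
\begin{equation}\label{eq:partition}
 \text{the $s+1$ sets $N(x)$, $x\in L$, partition $P$ up to a negligible set.}
\end{equation}

\subsection{Invariant means and small theories}\label{sec:defmean}
\begin{proposition}\label{prop:defmean}
The polygon $\Gamma$ has no definably invariant mean.
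\end{proposition}
\begin{proof}
Suppose that $\mu$ is one. All definable copies of $T^{d-1}$ in $P$ have
the same measure $u$. Since $T$ is infinite, such a copy contains
infinitely many disjoint copies of $T^{d-2}$. Negligible subsets of $P$
therefore have measure zero.

Lemma~\ref{lem:cells} gives $\mu(N(x))=s^{d-1}u$, and
\eqref{eq:partition} gives $(s+1)s^{d-1}u=1$. Hence
\[
 \mu(N(x)\cap N(x'))=\frac{q_{\delta(x,x')}}{s+1},\qquad
 \mu(\Omega)=1-\mu(N(o))=\frac{s}{s+1}.
\]
For $y\in Y$ we have $\mu(N(y)\setminus\Omega)=0$, because $q_1=0$.
The mean $\nu(X)=\mu(X\cap\Omega)/\mu(\Omega)$ therefore satisfies
\eqref{eq:counting}, contrary to Theorem~\ref{thm:certificate}.
\end{proof}

The next proof uses the construction of invariant measures from
Cantor--Bendixson rank; compare Chernikov et al.~\cite{CHK}.

\begin{proposition}\label{prop:small}
The theory $\Th(\Gamma)$ is not small.
\end{proposition}
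\begin{proof}
Suppose that it is. For a finite parameter set $B$, the space of complete
types of points over $B$ is countable, compact and Hausdorff. It therefore
has a finite nonempty set of types of maximal Cantor--Bendixson rank.
For a $B$-definable set $X\subseteq P$, let $\mu_B(X)$ be the proportion of
these types that contain $X$.

A $B$-definable bijection between subsets of $P$ induces a homeomorphism
between the corresponding clopen sets of types. It preserves rank, and
hence preserves $\mu_B$.

Choose an ultrafilter on the finite parameter sets containing
$\{B:B\supseteq B_0\}$ for every finite $B_0$. Along it, put
$\mu(X)=\lim_B\mu_B(X)$. Each instance of additivity or invariance involves
only finitely many parameters, so it passes to the limit. Thus $\mu$ is a
definably invariant mean, contrary to Proposition~\ref{prop:defmean}.
\end{proof}

\subsection{The rank argument for superstable theories}\label{sec:superstable}
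Here a rank replaces the mean. We work in a sufficiently saturated
elementary extension of $\Gamma$. It is again a thick generalized $2d$-gon
with the same $s$ and with infinite $t$.

We use the following standard facts about superstable theories; see
\cite[Chapters~II and~III]{Shelah} and \cite[Chapter~1]{Pillay}. Every
nonempty definable set has an ordinal-valued Shelah degree $D$. This degree
is monotone and is preserved by definable bijections. On a finite union it
is the maximum of the degrees of the parts. If $X$ is $B$-definable and a
nonempty definable set $X'\subseteq X$ divides over $B$, then $D(X')<D(X)$.
Finally, for each formula $\varphi(w,x)$ there is a $k$ such that, for
every $w$ and every indiscernible sequence $(x_i)$, the formula
$\varphi(w,x_i)$ holds for fewer than $k$ indices or fails for fewer than
$k$ indices.

\begin{proposition}\label{prop:superstable}
The theory $\Th(\Gamma)$ is not superstable.
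\end{proposition}
\begin{proof}
Suppose that it is. The slices $T^{d-2}\times\{\tau\}$ are disjoint. If
$\tau$ is not algebraic over the parameters of $T$, its slice therefore
divides over those parameters. Hence $D(T^{d-2})<D(T^{d-1})$, and all
negligible sets have degree less than $D(T^{d-1})$.

By Lemma~\ref{lem:cells} and \eqref{eq:partition}, $D(P)=D(T^{d-1})$.
For $x\ne x'$ we have $q_{\delta(x,x')}<1$. So $N(x)\setminus N(x')$
contains a copy of $T^{d-1}$ up to a negligible set, and
\begin{equation}\label{eq:fullrank}
 D\bigl(N(x)\setminus N(x')\bigr)=D(P).
\end{equation}

Take an indiscernible sequence $(x_i)_{i<\omega}$ of distinct points. Apply
the last fact above to the formula $w\in N(x)$. For some $k$, every point
lies in fewer than $k$ of the sets $N(x_{2i})\setminus N(x_{2i+1})$.
Thus $N(x_0)\setminus N(x_1)$ divides over the empty set. Its degree is
then less than $D(P)$, contrary to \eqref{eq:fullrank}.
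\end{proof}

Propositions~\ref{prop:egq}, \ref{prop:amenable}, \ref{prop:proj},
\ref{prop:defmean}, \ref{prop:small} and~\ref{prop:superstable} prove
cases (a)--(f) of Theorem~\ref{thm:main}. The last two also give a
dichotomy for the number of semi-finite polygons.

\begin{corollary}
Fix finite $d,s\ge2$. Either every thick generalized $2d$-gon with $s+1$
points on each line is finite, or for every infinite cardinal $\kappa$
there are $2^\kappa$ pairwise nonisomorphic generalized $2d$-gons of
order $(s,\kappa)$.
\end{corollary}
\begin{proof}
Let $\Gamma$ be an infinite example. Every model of $\Th(\Gamma)$ of
cardinality $\kappa$ is a generalized $2d$-gon of order $(s,\kappa)$.
The theory is not small, so it has $2^{\aleph_0}$ types over the empty set.
A countable model realizes only countably many of them, so there are
$2^{\aleph_0}$ countable models. For uncountable $\kappa$, apply Shelah's
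theorem that a countable complete theory which is not superstable has
$2^\kappa$ models of cardinality $\kappa$ \cite[Chapter~VIII]{Shelah}.
\end{proof}

\end{document}
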